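\documentclass[reqno,10pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,mathtools,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\de}{\partial}
\newcommand{\MDZ}{\cM^{\rm DZ}_{\RR}}
\DeclareMathOperator*{\Res}{Res}

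\begin{document}

\title{The one-dimensional mirrors of extended affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brini and van Gemst showed that the Dubrovin--Zhang Frobenius manifold of a root system is mirror to a family of spectral curves in a representation of minimal dimension. We prove this mirror theorem for every non-zero dominant weight, by one argument for all Dynkin types. We then prove a converse: up to scaling and unramified covers, these spectral curves are the only one-dimensional Landau--Ginzburg models with primary differential $\rd\log\mu$ that embed the Frobenius manifold linearly in a Hurwitz space. The linearity hypothesis cannot be dropped in any Dynkin type. As an application we compute the genus and ramification of all the spectral curves, and show that the least genus of a linear mirror of type $E_6$, $E_7$, $E_8$, $F_4$ is $5$, $16$, $126$, $4$ respectively.
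\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two of the main sources of semi-simple Frobenius manifolds are the invariant theory of reflection groups and the deformation theory of meromorphic functions on curves \cite{Du}. To the first belong the manifolds $\MDZ$ of Dubrovin and Zhang \cite{DZ}, defined on the orbit space of an extension of the affine Weyl group of a root system $\RR$ with a canonically marked node. To the second belong the Hurwitz--Frobenius manifolds, whose metric and product are residues built from a superpotential $\lambda$ and a primary differential $\phi$. A one-dimensional mirror theorem realises a manifold of the first kind inside one of the second.

Such theorems were proved for type $A$ in \cite{DZ} and for types $B$, $C$, $D$ in \cite{DSZZ}; type $E_8$ was treated in \cite{Br}. Brini and van Gemst \cite[Thm~1.1]{BvG} covered all types. They attach a family of relativistic Toda spectral curves to the highest weight $\omega$ of a representation of minimal dimension, and show that it embeds $\MDZ$ in a Hurwitz space as an affine-linear subspace in flat coordinates. Their proof rests on explicit calculations in the character ring, one type at a time. Following \cite{Br}, they expect every dominant weight to give the same Frobenius manifold, and they check this for the adjoint representation of $G_2$ \cite[Secs.~4.2, 5.1]{BvG}.

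In this paper we prove that expectation, and go on to determine all linear embeddings of $\MDZ$ in Hurwitz--Frobenius manifolds.

\subsection{Main results}

\subsubsection{Mirror symmetry for all weights}
Let $l$ be the rank of $\RR$, $\cW$ its Weyl group, $\hh$ the Cartan subalgebra and $k$ the canonical node. For a non-zero dominant weight $\omega$, the coefficients of $\prod_{\omega'\in\cW\omega}(\mu-\re^{(\omega',x)})$ are polynomials in the fundamental characters $\chi_i(x)$. Put
\begin{equation}\label{eq:P}
\cP_\omega(w;\lambda,\mu)\coloneqq\prod_{\omega'\in\cW\omega}\big(\mu-\re^{(\omega',x)}\big)\Big|_{\chi_i(x)=w_i-\delta_{ik}\lambda/w_0}.
\end{equation}
For minimal $\omega$ this is the polynomial of \cite{BvG}. We write $M^\circ$ for the dense open subset of $\MDZ$ on which the canonical coordinates are distinct.

\begin{thm}[=Theorem~\ref{thm:mirror} and Proposition~\ref{prop:torelli}]\label{thm:A}
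Let $\RR$ be any irreducible reduced root system and $\omega$ any non-zero dominant weight. Near each point of $M^\circ$, the normalised curves $\cP_\omega=0$, with superpotential $\lambda$ and primary differential
\[
\phi=\sqrt{\frac{l}{|\cW\omega|\,(\omega,\omega)}}\;\frac{\rd\mu}{\mu},
\]
embed $\MDZ$ as a Frobenius submanifold of a Hurwitz--Frobenius manifold, and the image is affine-linear in flat coordinates. Two parameter values give isomorphic triples $(C,\lambda,\phi)$ exactly when they are related by the centre of the simply connected group and by diagram automorphisms fixing $k$ and $\omega$.
\end{thm}

\subsubsection{Classification of mirrors}
By a \emph{Landau--Ginzburg (LG) model} of $\MDZ$ we mean a local embedding in a Hurwitz--Frobenius manifold which preserves the metric, product, unit and Euler field. The genus, the degree and the orders of the critical points are arbitrary. We call the model \emph{linear} if its image is affine-linear in flat coordinates, as it is in \cite{BvG}.

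The curve $\cP_\omega=0$ is the quotient $C^\omega_w$ of a fixed $\cW$-cover of the $\lambda$-line by the stabiliser of $\omega$, and $\rd\mu/\mu=(\omega,\rd x)$. In this form the curve and the differential make sense for any non-zero $\omega\in\hh$.

\begin{thm}[=Proposition~\ref{prop:exist} and Theorem~\ref{thm:class}]\label{thm:B}
The linear LG models of $\MDZ$ are exactly the finite covers $\pi:C\to C^\omega_w$ that are unramified away from $\lambda=\infty$, with $\phi=\pi^*(\omega,\rd x)$ and $\omega\in\hh$ normalised by $(\omega,\omega)\deg\lambda=l$. If $\phi$ is a multiple of the logarithmic differential of a meromorphic function, then $\omega$ is conjugate to a multiple of a dominant weight.
\end{thm}

We also show that linearity is equivalent to the usual requirement on a mirror, that its periods be flat coordinates for the pencil of metrics. One might hope that linearity is automatic. This fails in every type.

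\begin{thm}[=Theorem~\ref{thm:nonlinear}]\label{thm:C}
For every $\RR$ there is a non-linear LG model of $\MDZ$ whose primary differential is a multiple of the logarithmic differential of a meromorphic function.
\end{thm}

We do not classify the non-linear models.

\subsubsection{Application: mirrors of least genus}
Proposition~\ref{prop:genus} gives the genus and the pole orders of $C^\omega_w$ for all $\omega$ in terms of the root system. Together with Theorem~\ref{thm:B}, it shows that the higher genus curves of \cite{BvG} cannot be avoided.

\begin{thm}[=Corollary~\ref{cor:min}]
The least genus of a linear LG model of $\MDZ$ is $5$, $16$, $126$, $4$ for $\RR=E_6$, $E_7$, $E_8$, $F_4$ respectively, and it is attained by the minimal weights.
\end{thm}

The values for $E_7$ and $E_8$ differ from the genera printed in \cite{BvG}; see Remark~\ref{rmk:genus}.

\subsection{Relation to earlier work}
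Our starting point is Dubrovin's idea of producing a superpotential by inverting a flat coordinate of the pencil of metrics \cite{Du,Du2}. Spectral curves built from such periods appear in \cite{Mi,DNOPS,XZ}, in connection with topological recursion. Treating the spectral curves of all representations as quotients of one Galois (cameral) cover goes back to Kanev and Donagi \cite{Ka,Do}. The resulting independence of the Toda flows from the representation \cite{MS} is what led to the expectation of \cite{Br,BvG}. Submanifolds closed under the Frobenius product were studied by Strachan \cite{St}. The later papers \cite{BMS,BvG2} take the mirror theorem of \cite{BvG} as an input. We know of no earlier proof of Theorem~\ref{thm:A} for general $\omega$, and of no earlier converse.

Our proofs use the existence theorem of \cite{DZ} and Dubrovin's construction on Hurwitz spaces. They do not use the calculations of \cite{BvG}.

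\subsection{Organisation of the paper}
Section~\ref{sec:DZ} recalls the Dubrovin--Zhang manifolds and records two properties of their periods. Section~\ref{sec:LG} defines LG models and describes the cameral curve and its quotients. Theorems~\ref{thm:A}--\ref{thm:C} are proved in Section~\ref{sec:MS}, and the genus calculations are in Section~\ref{sec:app}.

\section{Dubrovin--Zhang Frobenius manifolds}\label{sec:DZ}

\subsection{Generalities on Frobenius manifolds}
We follow \cite[Lecture~3]{Du}. We write $\eta$ for the flat metric of a Frobenius manifold, $\nabla$ for its Levi-Civita connection, $e$ for the unit, $E$ for the Euler field, and $\gamma(X,Y)=\eta(E^{-1}\cdot X,Y)$ for the intersection form. The time-$t$ flow of $e$ preserves $\eta$ and the product, and adds $t$ to the operator $E\,\cdot\,$. Where the eigenvalues $u_i$ of this operator are distinct, they are local coordinates. The fields $\de_i=\de/\de u_i$ are then orthogonal idempotents, and
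\[
e=\sum_i\de_i,\qquad E=\sum_iu_i\de_i,\qquad \eta=\sum_i\psi_i^2\,\rd u_i^2,\qquad \gamma=\sum_i\frac{\psi_i^2}{u_i}\,\rd u_i^2,
\]
with $\psi_i\ne0$. As for any diagonal metric,
\begin{equation}\label{eq:LC}
\nabla_{\de_i}\de_j=(\de_j\log\psi_i)\,\de_i+(\de_i\log\psi_j)\,\de_j\qquad(i\neq j).
\end{equation}

\subsection{Frobenius manifolds from extended affine Weyl groups}
Let $\RR$ be an irreducible reduced root system of rank $l$, with simple roots $\alpha_i$, fundamental weights $\omega_i$ and co-root lattice $Q^\vee$. We identify $\hh$ with $\hh^*$ by the invariant bilinear form for which long roots have square $2$. The affine Weyl group $\widehat\cW=\cW\ltimes2\pi\ri Q^\vee$ acts on $\hh$. Its \emph{walls} are the hyperplanes $(\alpha,x)=2\pi\ri n$, with $\alpha\in\RR$ and $n\in\bbZ$. We use three classical facts \cite{Bou,Ste}:
\begin{itemize}
\item the stabiliser of a point in $\widehat\cW$ is generated by the reflections in the walls through it;
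\item the map $\chi=(\chi_1,\dots,\chi_l):\hh\to\bbC^l$ is the quotient by $\widehat\cW$;
\item the Jacobian of $\chi$ is a non-zero multiple of $D(x)=\prod_{\alpha>0}(\re^{(\alpha,x)/2}-\re^{-(\alpha,x)/2})$.
\end{itemize}
Define the polynomial $\Delta$ by $D^2=\Delta\circ\chi$. It is reduced, because at a general point of a wall $D$ has a simple zero and $\chi$ is ramified of order two.

The canonical node $k$ is any node for $A_l$, the trivalent node for $D_l$ and $E_l$, and the long root on the multiple edge otherwise. Thus $\alpha_k$ is long. Deleting $k$ leaves diagrams of type $A_{a_j-1}$, each of which is attached to $k$ by an end node. Put
\[
\nu\coloneqq\frac{\omega_k}{(\omega_k,\omega_k)},\qquad d_i\coloneqq(\omega_i,\nu).
\]
Then $d_k=1$, and $0<d_i<1$ for $i\ne k$ \cite[Table~2]{DZ}. Let $M=\bbC^{l+1}$, with points $w=(s;w_1,\dots,w_l)$, and set $w_0=\re^s$.

\begin{thm}[{\cite[Thm~2.1]{DZ}}]\label{thm:DZ}
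$M$ carries a Frobenius manifold structure $\MDZ$ of charge one, with $e=w_0^{-1}\de_{w_k}$ and $E=\de_s$, whose intersection form pulls back under $w_i=\chi_i(x)$ to
\[
\gamma=(\nu,\nu)\,\rd s^2-(\rd x,\rd x).
\]
\end{thm}

In \cite{DZ} the orbit sums $Y_i$ of the fundamental weights are used in place of the $\chi_i$. This does not affect $e$. Indeed, a monomial $\prod Y_j^{m_j}$ of $\chi_i-Y_i$ has $\sum m_j\omega_j$ strictly below $\omega_i$ in the dominance order. Hence $\sum m_jd_j\le d_i\le 1$, and the monomial cannot contain $Y_k$.

Write $w-\lambda e$ for the point obtained from $w$ by replacing $w_k$ with $w_k-\lambda/w_0$. In the chart $(s;w_i)$, the inverse of $\gamma$ has determinant proportional to $\Delta$. Since the flow of $e$ preserves $\eta$ and has Jacobian one,
\begin{equation}\label{eq:disc}
\Delta(w-\lambda e)=f(w)\prod_{i=0}^l(u_i-\lambda)
\end{equation}
with $f$ nowhere zero. So $\Delta$ has degree $l+1$ in $w_k$, with constant leading coefficient. As $\Delta$ is reduced, its roots in $w_k$ are distinct when $(w_i)_{i\ne0,k}$ lies in a non-empty Zariski open set $B\subset\bbC^{l-1}$. The preimage $M^\circ\subset M$ of $B$ is the locus where the $u_i$ are distinct.

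\subsection{Periods}
For $w\in M^\circ$ and $\lambda\notin\{u_i\}$, let $x(w,\lambda)\in\hh$ be a local holomorphic solution of
\begin{equation}\label{eq:cam}
\chi_i(x)=w_i-\delta_{ik}\lambda/w_0,\qquad i=1,\dots,l.
\end{equation}
Then $(e+\de_\lambda)x=0$ and $(E-\lambda e)x=0$. Pulling $\gamma$ back by $w\mapsto w-\lambda e$ shows that, for fixed $\lambda$,
\begin{equation}\label{eq:pencil}
\gamma_\lambda\coloneqq\sum_i\frac{\psi_i^2}{u_i-\lambda}\,\rd u_i^2=(\nu,\nu)\,\rd s^2-(\rd_wx,\rd_wx).
\end{equation}
Thus $s$ and the components of $x(\cdot,\lambda)$ are flat coordinates for $\gamma_\lambda$. Evaluating \eqref{eq:pencil} on $(e,e)$ gives the identity behind the mirror theorem:
\begin{equation}\label{eq:key}
(\de_\lambda x,\de_\lambda x)=\sum_{i=0}^l\frac{\psi_i^2}{\lambda-u_i}.
\end{equation}

\begin{lem}\label{lem:solutions}
Fix $\lambda\notin\{u_i\}$. Let $P$ be a germ of a function on $M^\circ$ with $(E-\lambda e)P=0$ and $\nabla^2P(\de_i,\de_j)=0$ for all $i\ne j$. Then $P=(\beta,x(\cdot,\lambda))+b$ for some $\beta\in\hh$ and $b\in\bbC$.
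\end{lem}

\begin{proof}
By \eqref{eq:LC}, the mixed derivatives of $P$ are prescribed linear combinations of its first derivatives. Applying $\de_i$ to $\sum_j(u_j-\lambda)\de_jP=0$ gives the same for $\de_i^2P$. So $P$ is determined up to a constant by $\rd P$ at one point, where it annihilates $E-\lambda e\neq0$. Modulo constants, the solutions therefore form a space of dimension at most $l$.

Replacing $\psi_i$ by $\psi_i/\sqrt{u_i-\lambda}$ does not change the right side of \eqref{eq:LC}. Hence flat coordinates of $\gamma_\lambda$ satisfy the condition on the Hessian, and the components of $x$ are $l$ independent solutions.
\end{proof}

\section{Landau--Ginzburg superpotentials from cameral curves}\label{sec:LG}

\subsection{One-dimensional LG models}
Let $\lambda$ be a non-constant meromorphic function on a compact connected Riemann surface $C$, and put $C^\circ=C\setminus\lambda^{-1}(\infty)$. Critical points will always mean critical points in $C^\circ$. Let $H$ be the germ of the Hurwitz space at $(C,\lambda)$, that is, the base of the universal deformation with fixed pole orders. Differentiating $\lambda$ at a fixed value of a local coordinate on the curve gives an isomorphism
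\begin{equation}\label{eq:KS}
TH\xrightarrow{\ \sim\ }\bigoplus_{\rd\lambda(p)=0}\mathcal O_{C,p}/(\lambda'),\qquad X\longmapsto\delta_X\lambda,
\end{equation}
independent of the coordinate. It defines a product on $TH$, and vector fields $e$ and $E$ corresponding to $1$ and $\lambda$.

Choose $a$-cycles for $C$ lying in $C^\circ$. A \emph{primary differential} is a family $\phi$ of differentials on the fibres that are holomorphic on $C^\circ$, have at most simple poles, have constant residues and $a$-periods, and do not vanish at the critical points. Set
\begin{equation}\label{eq:res}
\eta(X,Y)=\sum_{\rd\lambda(p)=0}\Res_p\ \delta_X\lambda\,\delta_Y\lambda\,\frac{\phi^2}{\rd\lambda}.
\end{equation}
By \cite[Lecture~5]{Du}, these data define a Frobenius manifold $\HH^\phi$ of charge one. This is proved there on the dense set where the critical points are simple with distinct values, and the axioms extend to $H$ by continuity. Our $\phi$ are the constant linear combinations of Dubrovin's differentials of types III and V. His other types have charge different from one, so they cannot receive a map from $\MDZ$ that preserves $\eta$ and $E$.

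Where the critical points $p$ are simple, their values $v_p$ are coordinates on $H$, even if some of them coincide. Writing $\lambda=v_p+\zeta_p^2/2$ near $p$, we have
\[
\eta=\sum_ph_p^2\,\rd v_p^2,\qquad h_p=\frac{\phi}{\rd\zeta_p}(p),\qquad h_p^2=\Res_p\frac{\phi^2}{\rd\lambda}.
\]

\begin{defn}
An \emph{LG model} of $\MDZ$ at $w\in M^\circ$ is a germ of a map $\iota:(M,w)\to\HH^\phi$ whose differential is an isometric homomorphism of unital algebras taking $E$ to $E$. Such a map is an immersion. The model is \emph{linear} if its image is totally geodesic, or equivalently affine-linear in flat coordinates.
\end{defn}

\begin{lem}\label{lem:criterion}
Let $(C_w,\lambda)$ be a family of covers over a small ball in $M^\circ$, with critical values $u_0(w),\dots,u_l(w)$ and constant monodromy. Let $\phi$ be a family of differentials on it with the properties required of a primary differential. Suppose that
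\begin{equation}\label{eq:crit}
\sum_{\lambda(p)=u_i}\Res_p\frac{\phi^2}{\rd\lambda}=\psi_i^2,\qquad i=0,\dots,l.
\end{equation}
Then the classifying map $\iota$ is an LG model. It is linear if, in addition, all critical points are simple and $h_p/\psi_i$ is independent of $w$ for each critical point $p$ over $u_i$.
\end{lem}

\begin{proof}
The residues and $a$-periods of $\phi$ determine a primary differential on $H$ that extends it. Near a critical point over $u_i$ we can write $\lambda=u_i+\zeta^m$, with $\zeta$ holomorphic in $w$. So the component of $\iota_*X$ at this point in \eqref{eq:KS} is the constant $X(u_i)$. Hence $\iota_*$ respects the product, $e$ and $E$, and it is isometric by \eqref{eq:crit}.

For the last claim, let $D_i=\sum\de_{v_p}$, summed over the critical points above $u_i$. This vector field on $H$ extends $\iota_*\de_i$. For $i\ne j$, formula \eqref{eq:LC} on $H$ gives, along the image,
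\[
\nabla_{D_i}D_j=\sum_{p\text{ over }u_i}(D_j\log h_p)\,\de_{v_p}+\sum_{q\text{ over }u_j}(D_i\log h_q)\,\de_{v_q}
=(\de_j\log\psi_i)D_i+(\de_i\log\psi_j)D_j.
\]
This is tangent to the image. So is $\nabla_{D_i}D_i=-\sum_{j\ne i}\nabla_{D_i}D_j$, where we used $\nabla e=0$.
\end{proof}

Let $z(\lambda)$ and $z'(\lambda)$ be two local inverses of the superpotential near a regular value. We call $P=\int_{z'(\lambda)}^{z(\lambda)}\phi$, taken along a path in $C^\circ$, a \emph{relative period}. It is a function of $\lambda$ and of the point of $H$. The next lemma is a form of Dubrovin's variational argument \cite[Lecture~5]{Du}.

\begin{lem}\label{lem:periods}
A relative period satisfies $(e+\de_\lambda)P=0$ and $(E-\lambda e)P=0$. For fixed $\lambda$ it satisfies
\begin{equation}\label{eq:hess}
\nabla^2P(X,Y)=\nabla^2P(e,X\cdot Y).
\end{equation}
\end{lem}

\begin{proof}
The flows of $e$ and $E$ translate and rescale the superpotential without changing $(C,\phi)$. Hence $P$ is annihilated by $e+\de_\lambda$ and by $E+\lambda\de_\lambda$, which gives the first two equations.

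By continuity it suffices to prove \eqref{eq:hess} where the critical points are simple. There it says that $\nabla^2P(\de_{v_p},\de_{v_q})=0$ for $p\ne q$. By \eqref{eq:LC}, this quantity is the integral from $z'$ to $z$ of
\[
\theta=\de_{v_p}\de_{v_q}\phi-(\de_{v_q}\log h_p)\,\de_{v_p}\phi-(\de_{v_p}\log h_q)\,\de_{v_q}\phi,
\]
where the derivatives are taken at fixed $\lambda$.

A primitive of $\phi$ near $p$ has the form $F(\lambda,v)+\zeta_pG(\lambda,v)$, with $F$, $G$ holomorphic and $G(v_p,v)=h_p$. Its $v_q$-derivative is regular at $p$. Its $v_p$-derivative has polar part $-h_p/\zeta_p$, and its mixed derivative has polar part $-(\de_{v_q}h_p)/\zeta_p$. So $\theta$ is regular at $p$, and likewise at $q$. Each term of $\theta$ is regular at the other critical points. Each term is also regular at the poles of $\lambda$, since the residues of $\phi$ are constant. Thus $\theta$ is a holomorphic differential with zero $a$-periods, and so $\theta=0$.
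\end{proof}

\subsection{The cameral curve}
Fix $w\in M^\circ$. Let $\widetilde\Sigma_w\subset\hh$ be the curve $\{\chi_i(x)=w_i,\ i\ne k\}$, with the function $\lambda=w_0(w_k-\chi_k)$. Its points over $\lambda$ are the solutions of \eqref{eq:cam}. The \emph{cameral curve} is $\Sigma_w=\widetilde\Sigma_w/2\pi\ri Q^\vee$. From now on $\rd x$ denotes the $\hh$-valued differential along this curve.

\begin{lem}\label{lem:cam}
\leavevmode
\begin{enumerate}
\item[(a)] $\widetilde\Sigma_w$ is smooth, and $\lambda$ is unramified away from the $u_i$. A point over $u_i$ lies on exactly one wall, say with root $\alpha$. At that point $\lambda$ has a simple critical point, $(\alpha,x)$ is a local coordinate, and $\rd x$ is proportional to $\alpha$.
\item[(b)] $\widetilde\Sigma_w$ is connected. Hence the monodromy group of $x(w,\cdot)$ is $\widehat\cW$, and $\Sigma_w$ is a connected Galois cover of the $\lambda$-line with group $\cW$.
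\item[(c)] If $\beta\in\hh$ is non-zero, then $(\beta,\rd x)\not\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Off the walls, $\chi$ is a local isomorphism. By \eqref{eq:disc}, the curve meets the walls exactly over the $u_i$. At $w-u_ie$ the operator $E\,\cdot\,$ has corank one, and hence so does the cotangent intersection form. By Theorem~\ref{thm:DZ}, $\rd\chi$ has corank at most one at the points above it. But $\rd\chi$ kills the root of each wall through such a point, so there is only one wall.

Use local coordinates $\zeta=(\alpha,x)-2\pi\ri n$ and $x^\perp\in\alpha^\perp$. Then $(x^\perp,\zeta^2)$ are coordinates on the quotient, in which the discriminant is $\zeta^2=0$. The zeros of \eqref{eq:disc} are simple, so the line $\lambda\mapsto w-\lambda e$ is transverse to the discriminant. Along the line, $\zeta^2$ is therefore a local coordinate vanishing at $\lambda=u_i$, and $x^\perp$ is a holomorphic function of $\zeta^2$. This proves (a).

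(b) Let $Y\subset\hh$ be the set of points off the walls with $(\chi_i)_{i\ne k}\in B$. It is the complement of a proper analytic subset, so it is connected. It is a covering space of a bundle of punctured lines over $B$, so $Y\to B$ is a locally trivial fibration.

This fibration has a continuous section. Indeed, take $w_k$ to be one plus the largest modulus of a root of $\Delta$. This defines a continuous map from all of $\bbC^{l-1}$ to $\{\Delta\ne0\}$, and it lifts to $\hh$ because $\bbC^{l-1}$ is simply connected. A fibration with a section and connected total space has connected fibres. The fibre in question is dense in $\widetilde\Sigma_w$.

(c) The vectors $\beta$ with $(\beta,\rd x)\equiv0$ form a proper $\cW$-invariant subspace of $\hh$, and $\hh$ is irreducible.
\end{proof}

Let $\cW_L=\prod_jS_{a_j}$ be the stabiliser of $\nu$. It is the Weyl group of the root system $\RR_L=\RR\cap\nu^\perp$. The following lemma uses the same limit of the invariants as \cite[Lemma~1.2]{DZ}.

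\begin{lem}\label{lem:infty}
Near $\lambda=\infty$ there is a branch with a convergent Puiseux expansion
\begin{equation}\label{eq:infty}
x(w,\lambda)=\nu\log(-\lambda/w_0)+\xi^0+O(\lambda^{-1/m}),\qquad m\in\bbZ_{>0},
\end{equation}
where $\xi^0\in\nu^\perp$ lies on no wall of $\RR_L$. The linear part of its monodromy around infinity is a Coxeter element $c$ of $\cW_L$.
\end{lem}

\begin{proof}
Put $\re^\tau=-\lambda/w_0$ and $x=\xi+\tau\nu$. Then \eqref{eq:cam} reads
\begin{equation}\label{eq:rescaled}
\re^{-d_i\tau}\chi_i(\xi+\tau\nu)=\delta_{ik}+\re^{-d_i\tau}w_i.
\end{equation}
For suitable $m$, both sides are polynomials in $z=\re^{-\tau/m}$. At $z=0$ the left side keeps only the weights that differ from $\omega_i$ by a sum of roots of $\RR_L$. It is then the irreducible character of the Levi subgroup with highest weight $\omega_i$. Write $\xi=\xi_L+b\nu$ with $\xi_L\in\nu^\perp$. This character is $\re^b$ for $i=k$. For $i\ne k$ it is $\re^{d_ib}$ times a fundamental character of $\prod_j\mathrm{SL}_{a_j}$ at $\xi_L$.

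At $z=0$ we therefore solve \eqref{eq:rescaled} by $b=0$ and $\xi_L=\xi^0$, where the $j$-th component of $\exp\xi^0$ has characteristic polynomial $t^{a_j}+(-1)^{a_j}$. Its eigenvalues are distinct, so $\xi^0$ lies on no wall of $\RR_L$, and the Jacobian in $\xi$ is non-zero. The implicit function theorem gives \eqref{eq:infty}.

Continuation $\tau\mapsto\tau+2\pi\ri$ sends $x$ to $cx+2\pi\ri\beta$, with $c\in\cW$ and $\beta\in Q^\vee$. Comparing with \eqref{eq:infty},
\[
c\nu=\nu,\qquad c\xi^0+2\pi\ri\beta=\xi^0+2\pi\ri\nu.
\]
Thus $c\in\cW_L$. Pairing with $\omega_k$ shows that $\beta\equiv\alpha_k^\vee$ modulo co-roots of $\RR_L$. Since $\alpha_k$ is long, the projection of $-\alpha_k^\vee$ to $\nu^\perp$ is the sum of the fundamental co-weights of $\RR_L$ at the end nodes adjacent to $k$. Hence $c$ multiplies the $j$-th component of $\exp\xi^0$ by a primitive $a_j$-th root of unity. It therefore permutes the $a_j$ eigenvalues cyclically.
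\end{proof}

\subsection{Superpotentials for arbitrary weights}
For non-zero $\omega\in\hh$ with stabiliser $\cW_\omega$, let $C^\omega_w$ be the smooth compactification of $\Sigma_w/\cW_\omega$. The function $\lambda$ and the differential $\phi_\omega\coloneqq(\omega,\rd x)$ descend to it. Once a branch $x(w,\lambda)$ is fixed, we label the sheet through $\sigma x$ by $\omega'=\sigma^{-1}\omega\in\cW\omega$. On that sheet, $\phi_\omega=(\omega',\de_\lambda x)\,\rd\lambda$.

\begin{prop}\label{prop:curve}
Let $w\in M^\circ$ and $0\ne\omega\in\hh$.
\begin{enumerate}
\item[(a)] The function field of $C^\omega_w$ is generated by $\lambda$ and $\phi_\omega/\rd\lambda$. If $\omega$ is a weight, then $\cP_\omega$ is irreducible, $C^\omega_w$ is the smooth model of $\cP_\omega=0$, and $\phi_\omega=\rd\mu/\mu$.
\item[(b)] The poles of $\lambda$ correspond to the orbits $O$ of $\langle c\rangle$ on $\cW\omega$, and have order $|O|$. There $\phi_\omega$ has at most a simple pole, with residue $-|O|(\omega',\nu)$ for $\omega'\in O$. Elsewhere $\phi_\omega$ is holomorphic. Its periods are locally constant in $w$.
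\item[(c)] Let $s_\alpha$ be the linear part of the monodromy of $x$ around $u_i$. The critical points over $u_i$ are simple, and correspond to the pairs $\{\omega',s_\alpha\omega'\}\subset\cW\omega$ with $(\omega',\alpha)\ne0$. At such a point $p$,
\begin{equation}\label{eq:hp}
\Res_p\frac{\phi_\omega^2}{\rd\lambda}=\frac{2(\omega',\alpha)^2}{(\alpha,\alpha)}\,\psi_i^2\ne0.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemma~\ref{lem:cam}, the functions $(\omega',\de_\lambda x)$ are pairwise distinct, and monodromy permutes them transitively. When $\omega$ is a weight, the same then holds for the roots $\re^{(\omega',x)}$ of $\cP_\omega$.

(b) The claims about poles follow from Lemma~\ref{lem:infty}. A loop in $\Sigma_w/\cW_\omega$ lifts to a path from $x$ to $\sigma x+2\pi\ri\beta$, with $\sigma\in\cW_\omega$ and $\beta\in Q^\vee$. So the periods lie in the countable set $2\pi\ri(\omega,Q^\vee)$, and are locally constant.

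(c) The first claim describes the cycles of $s_\alpha$ on the sheets. Near $p$, the curve $C^\omega_w$ is isomorphic to $\widetilde\Sigma_w$ near a point of a wall with root $\alpha$, and $\phi_\omega$ corresponds to $(\omega',\rd x)$. At this point $\rd x$ is proportional to $\alpha$ and $\rd\lambda$ has a simple zero. Hence
\[
\Res_p\frac{(\omega',\rd x)^2}{\rd\lambda}=\frac{(\omega',\alpha)^2}{(\alpha,\alpha)}\Res_p\frac{(\rd x,\rd x)}{\rd\lambda}.
\]
By \eqref{eq:key} the last residue is $2\psi_i^2$, the factor $2$ being the ramification index.
\end{proof}

\section{Mirror symmetry}\label{sec:MS}

\subsection{The mirror theorem for all weights}

\begin{prop}\label{prop:exist}
Let $0\neq\omega\in\hh$, and let $\pi:C\to C^\omega_w$ be a finite connected cover that is unramified away from $\lambda=\infty$. Extend it to nearby $w$ with constant monodromy. If
\begin{equation}\label{eq:norm}
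(\omega,\omega)\,|\cW\omega|\deg\pi=l,
\end{equation}
then $(C,\lambda\circ\pi,\pi^*\phi_\omega)$ is a linear LG model of $\MDZ$. Otherwise it is not an LG model.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:curve}, $\pi^*\phi_\omega$ has the properties of a primary differential. The quadratic form $\sum_{\omega'\in\cW\omega}(\omega',\cdot)^2$ is $\cW$-invariant. By Schur's lemma and a comparison of traces, it equals $l^{-1}|\cW\omega|(\omega,\omega)\,(\cdot,\cdot)$. Summing \eqref{eq:hp} therefore gives
\[
\sum_{\lambda(p)=u_i}\Res_p\frac{(\pi^*\phi_\omega)^2}{\rd\lambda}
=\deg\pi\sum_{\omega'\in\cW\omega}\frac{(\omega',\alpha)^2}{(\alpha,\alpha)}\,\psi_i^2
=\frac{(\omega,\omega)\,|\cW\omega|\deg\pi}{l}\,\psi_i^2.
\]
So \eqref{eq:crit} is equivalent to \eqref{eq:norm}. The critical points are simple, and the ratios $h_p/\psi_i$ are constant by \eqref{eq:hp}. Now apply Lemma~\ref{lem:criterion}.
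\end{proof}

\begin{thm}[Mirror symmetry for all weights]\label{thm:mirror}
Let $\omega$ be a non-zero dominant weight, and put $\cN_\omega=l/(|\cW\omega|(\omega,\omega))$. At every point of $M^\circ$, the smooth models of the curves $\cP_\omega=0$, with $\phi=\sqrt{\cN_\omega}\,\rd\mu/\mu$, form a linear LG model of $\MDZ$. In particular, with derivatives taken at fixed $\mu$ and sums over the critical points,
\begin{align*}
\eta(X,Y\cdot Z)&=\cN_\omega\sum_p\Res_p\frac{\delta_X\lambda\,\delta_Y\lambda\,\delta_Z\lambda}{\rd\lambda}\Big(\frac{\rd\mu}{\mu}\Big)^2,\\
\gamma(X,Y)&=\cN_\omega\sum_p\Res_p\frac{\delta_X\lambda\,\delta_Y\lambda}{\lambda\,\rd\lambda}\Big(\frac{\rd\mu}{\mu}\Big)^2,
\end{align*}
the second formula holding where all $u_i\neq0$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:exist} to $\sqrt{\cN_\omega}\,\omega$ and $\pi=\mathrm{id}$, and use Proposition~\ref{prop:curve}(a).
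\end{proof}

The characteristic polynomial in any representation is, up to sign, a product of polynomials $\cP_\omega$ and a power of $\mu-1$. So every component of its spectral curve other than $\mu=1$ is a mirror of $\MDZ$.

\begin{rmk}
Some restriction to a dense open subset of $M$ is needed even for minimal weights. For instance, for $B_l$ and $\omega=\omega_1$ the pole at $\mu=-1$ cancels when $w_l=0$, and the degree of the cover drops. The residue formulas on $M^\circ$ determine the Frobenius structure on all of $M$ by continuity.
\end{rmk}

We next determine when two parameter values give the same mirror. Let $P^\vee$ be the co-weight lattice. Consider the maps $x\mapsto Ax+b$, where $b\in2\pi\ri P^\vee/2\pi\ri Q^\vee$ and $A$ is a diagram automorphism fixing $k$ and $\omega$. They form a finite group $\Gamma_\omega$. It acts on the parameters in \eqref{eq:cam} by
\begin{equation}\label{eq:action}
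w_0'=\re^{-(\omega_k,b)}w_0,\qquad w'_{A(i)}=\re^{(\omega_{A(i)},b)}w_i.
\end{equation}

\begin{prop}\label{prop:torelli}
Let $\omega$ be a non-zero dominant weight and $w,w'\in M^\circ$. The triples $(C^\omega_w,\lambda,\phi_\omega)$ and $(C^\omega_{w'},\lambda,\phi_\omega)$ are isomorphic if and only if $(w_0,\dots,w_l)$ and $(w_0',\dots,w_l')$ lie in the same $\Gamma_\omega$-orbit.
\end{prop}

\begin{proof}
An element of $\Gamma_\omega$ relating $w$ and $w'$ maps $\Sigma_w$ to $\Sigma_{w'}$, normalises $\cW_\omega$, and preserves $\lambda$ and $\phi_\omega$. This gives one direction.

Conversely, suppose the triples are isomorphic. Then they have the same critical values, and there are branches $x$, $x'$ with $(\omega,\rd x)=(\omega,\rd x')$. By Lemma~\ref{lem:cam}, the analytic continuations of this differential span an $l$-dimensional space. The components of $\rd x$ form a basis of it, and so do those of $\rd x'$. Hence $x'=Ax+b$, with $A$ invertible and $A^{\mathsf T}\omega=\omega$. This affine map conjugates one monodromy group to the other, so it normalises $\widehat\cW$.

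In particular $A$ normalises $\cW$, and so rescales the bilinear form. Since $A^{\mathsf T}\omega=\omega$ and $(\omega,\omega)\ne0$, the map $A$ is orthogonal and fixes $\omega$. It preserves $Q^\vee$ and permutes the reflections. Co-roots are primitive in $Q^\vee$, so $A$ is an automorphism of $\RR$. The point $b$ is the image of $0$, so it lies on a wall for every root; that is, $b\in2\pi\ri P^\vee$.

After changing $x'$ by an element of $\cW_\omega$, we may assume that $A$ preserves the dominant chamber. By \eqref{eq:infty} we have $A\nu\in\cW\nu$, and so $A\nu=\nu$. Thus $x\mapsto Ax+b$ defines an element of $\Gamma_\omega$. Comparing \eqref{eq:cam} for $x$ and $x'$ gives \eqref{eq:action}.
\end{proof}

\subsection{Classification of linear models}

\begin{thm}\label{thm:class}
For an LG model $(C,\lambda,\phi)$ of $\MDZ$ at a point of $M^\circ$, the following are equivalent.
\begin{enumerate}
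\item[(i)] The model is linear.
\item[(ii)] Each relative period restricts, for fixed $\lambda$, to an affine function of the flat coordinates of $\gamma_\lambda$.
\item[(iii)] There are a non-zero $\omega\in\hh$, independent of $w$, and maps $\pi:C\to C^\omega_w$ commuting with $\lambda$ and unramified on $C^\circ$, such that $\phi=\pi^*\phi_\omega$.
\end{enumerate}
In this case all critical points are simple and \eqref{eq:norm} holds. If moreover $\phi$ is a constant multiple of $\rd\log\mu$ for a meromorphic function $\mu$ on $C$, then $\omega$ is $\cW$-conjugate to a multiple of a dominant weight.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Let $P$ be a relative period. Hessians restrict to Hessians on a totally geodesic submanifold, and $\iota$ preserves the product, $e$ and $E$. So the restriction of $P$ to $M$ satisfies the equations of Lemma~\ref{lem:periods}. As $\de_i\cdot\de_j=0$ for $i\ne j$, Lemma~\ref{lem:solutions} applies.

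(ii)$\Rightarrow$(iii). Let $z_1,\dots,z_N$ be all the local inverses of $\lambda$ on a small disc of regular values that avoids the $u_i$. Write $z_a^*\phi=f_a\,\rd\lambda$ and $P_a=\int_{z_a}^{z_1}\phi$. By (ii), $P_a$ is an affine function of $x$ and $s$ for each $\lambda$. The equation $(E-\lambda e)P_a=0$ excludes $s$, so
\[
P_a=(\beta_a(\lambda),x(w,\lambda))+b_a(\lambda).
\]
Applying $e+\de_\lambda$ gives $(\beta_a'(\lambda),x)+b_a'(\lambda)=0$ for all $w$. Hence $\beta_a$ and $b_a$ are constant. Differentiating $P_a$ in $\lambda$ now yields
\[
f_1-f_a=(\beta_a,\de_\lambda x).
\]
The trace $\sum_af_a\,\rd\lambda$ is a differential on $\bbP^1$ with at most one pole, which is simple. So the trace vanishes. Averaging over $a$, we obtain
\[
f_1=(\omega,\de_\lambda x),\qquad\omega=\frac1N\sum_a\beta_a,
\]
and $\omega\ne0$ because $\phi\ne0$.

By Proposition~\ref{prop:curve}(a), the subfield $\bbC(\lambda,\phi/\rd\lambda)$ of the function field of $C$ is therefore the function field of $C^\omega_w$. This defines $\pi$, with $\phi=\pi^*\phi_\omega$. A ramification point of $\pi$ in $C^\circ$ would be a critical point of $\lambda$. It would also be a zero of $\phi$, since $\phi_\omega$ is holomorphic at its image. This is impossible for a primary differential.

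(iii)$\Rightarrow$(i). This follows from Proposition~\ref{prop:exist}, as does \eqref{eq:norm}. The critical points are simple by Proposition~\ref{prop:curve}(c).

Finally, suppose that $\phi=r\,\rd\log\mu$ with $r\in\bbC^\star$. The residues of $\phi/r$ are integers. By Proposition~\ref{prop:curve}(b), $(\omega/r,\sigma\nu)$ is then rational for every $\sigma\in\cW$. The orbit $\cW\nu$ spans the rational weight space, so a non-zero multiple of $\omega$ is a weight.
\end{proof}

\subsection{Non-linear models}

\begin{thm}\label{thm:nonlinear}
For $w\in M^\circ$, let $C_w$ be the smooth projective curve obtained by adjoining to the function field of $\Sigma_w$ a solution $\mu_\alpha$ of each equation
\begin{equation}\label{eq:mualpha}
\mu_\alpha+2+\mu_\alpha^{-1}=4\re^{(\alpha,x)},\qquad\alpha\in\RR.
\end{equation}
Put $\mu=\prod_{\alpha\in\RR}\mu_\alpha$. For a suitable constant $r$, the family $(C_w,\lambda,r\,\rd\log\mu)$ is an LG model of $\MDZ$, and it is not linear.
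\end{thm}

\begin{proof}
If $m+2+m^{-1}=4q$, then $(m-m^{-1})^2=16q(q-1)$. So $m$ is branched only at $q=0,1$, and
\begin{equation}\label{eq:split}
(\rd\log m)^2=\frac{q}{q-1}(\rd\log q)^2,\qquad\text{where}\qquad\frac{q}{q-1}+\frac{q^{-1}}{q^{-1}-1}=1.
\end{equation}
Write $\phi_\alpha=\rd\log\mu_\alpha$. By \eqref{eq:split} and Schur's lemma,
\begin{equation}\label{eq:sum}
\sum_{\alpha\in\RR}\phi_\alpha^2=\sum_{\alpha>0}(\alpha,\rd x)^2=\kappa\,(\rd x,\rd x)
\end{equation}
for a constant $\kappa>0$.

The $\mu_\alpha$ have no zeros or poles on $C_w^\circ$, and $C_w^\circ\to\Sigma_w$ is ramified exactly over the walls. Thus the critical values of $\lambda$ are the $u_i$, and the monodromy is locally constant in $w$. At a point over a wall $(\alpha,x)=2\pi\ri n$, Lemma~\ref{lem:cam}(a) gives a local coordinate $\zeta$ with $\zeta^2=(\alpha,x)-2\pi\ri n$, and $\lambda-u_i$ vanishes to order four. We have
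\[
\log\mu_\alpha=\pm2\zeta+O(\zeta^3),\qquad\log\mu_{-\alpha}=\pm2\ri\zeta+O(\zeta^3).
\]
Both are odd in $\zeta$, while the other $\mu_\beta$ are even. Hence $\rd\log\mu=2(\pm1\pm\ri)\,\rd\zeta\ne0$ at the point. The residues of $\rd\log\mu$ are integers and its periods lie in $2\pi\ri\bbZ$, so it has all the properties of a primary differential.

The cover $\lambda:C_w\to\bbP^1$ is Galois, and its group $G$ permutes the $\phi_\alpha$ up to sign. Therefore
\[
\sum_{g\in G}g^*(\rd\log\mu)^2=\sum_{\alpha,\beta}S_{\alpha\beta}\,\phi_\alpha\phi_\beta,
\]
where $S$ is the sum of the transforms of the all-ones matrix under these signed permutations. The matrix $S$ is symmetric and $G$-invariant, with $S_{\alpha\alpha}=|G|$.

Every root $\alpha$ has a wall meeting $\Sigma_w$. Indeed, the product $\prod_{\beta\in\cW\alpha}(1-\re^{(\beta,x)})$ is a polynomial in $\lambda$, and it is non-constant by \eqref{eq:infty}. Let $g:\zeta\mapsto\ri\zeta$ generate the stabiliser in $G$ of a point over such a wall. Then $g^2$ negates $\phi_{\pm\alpha}$ and fixes the other $\phi_\beta$, so $S_{\alpha\beta}=0$ for $\beta\ne\pm\alpha$. The element $g$ sends $(\phi_\alpha,\phi_{-\alpha})$ to $\pm(\phi_{-\alpha},-\phi_\alpha)$, so $S_{\alpha,-\alpha}=0$. Thus $S$ is $|G|$ times the identity.

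By \eqref{eq:sum} and \eqref{eq:key}, the trace of $(\rd\log\mu)^2/\rd\lambda$ to the $\lambda$-line is
\[
\kappa|G|\sum_i\frac{\psi_i^2}{\lambda-u_i}\,\rd\lambda.
\]
So \eqref{eq:crit} holds with $r=(\kappa|G|)^{-1/2}$, and Lemma~\ref{lem:criterion} gives an LG model. Its critical points are not simple, so by Theorem~\ref{thm:class} it is not linear.
\end{proof}

Requiring the critical points to be simple does not force linearity either.

\begin{example}[$\RR=A_2$]
Take $k=2$ and $\omega=\omega_1$. After a rescaling of $\mu$, the mirror is $\lambda=z^2+az+b+t/z$ with $\phi=\rd z/z$. Let $z_1,z_2,z_3$ be the critical points. The remaining preimage of $\lambda(z_1)$ is $z_*=-2z_2z_3/z_1$. Put $q=z/z_*$ and adjoin solutions of $\mu_\pm+2+\mu_\pm^{-1}=4q^{\pm1}$. This gives a $(\bbZ/2)^2$-cover of the $z$-line, on which $\lambda$ has the same critical values and only simple critical points.

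Let $\widetilde\phi=\frac12\rd\log(\mu_+\mu_-)$. By \eqref{eq:split}, the trace of $\widetilde\phi^2$ to the $z$-line is $(\rd z/z)^2$, and for $z\ne0,\infty$ the differential $\widetilde\phi$ vanishes only over $q=-1$. For general parameters $-z_*\notin\{z_1,z_2,z_3\}$, so Lemma~\ref{lem:criterion} gives an LG model. If it were linear, $\widetilde\phi/\rd\lambda$ would lie in a Galois extension of $\bbC(\lambda)$ of degree $6$. But it has degree $4$ over $\bbC(z)$.
\end{example}

\section{Applications}\label{sec:app}

\subsection{Topology of the spectral curves}
For a non-zero dominant weight $\omega$ and a root $\alpha$, let $m_\alpha$ be the number of $\omega'\in\cW\omega$ with $(\omega',\alpha)>0$. Let $\ell_\omega$ be the number of orbits of the Coxeter element $c\in\cW_L$ on $\cW\omega$. By Proposition~\ref{prop:curve}(b), the sizes of these orbits are the pole orders of $\lambda$.

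\begin{prop}\label{prop:genus}
The number $r_\omega$ of critical points on $C^\omega_w$, which is also the dimension of the ambient Hurwitz space, and the genus $g_\omega$ of $C^\omega_w$ are given by
\begin{equation}\label{eq:genus}
r_\omega=\sum_{\alpha>0}(\alpha,\nu)\,m_\alpha,\qquad 2g_\omega-2=r_\omega-|\cW\omega|-\ell_\omega.
\end{equation}
If $\RR$ is simply-laced, then $r_\omega=(l+1)m_\alpha$ for any root $\alpha$.
\end{prop}

\begin{proof}
Let $\Omega$ be a $\cW$-orbit of roots. On $\Sigma_w$, the product $\prod_{\alpha\in\Omega}(1-\re^{(\alpha,x)})$ is a polynomial in $\lambda$. By Lemma~\ref{lem:cam}(a) its zeros are simple, and they are the $u_i$ whose root lies in $\Omega$. By Lemma~\ref{lem:infty} its degree is $\sum_{\alpha\in\Omega,\,\alpha>0}(\alpha,\nu)$. By Proposition~\ref{prop:curve}(c) there are $m_\alpha$ critical points over each of these zeros. This gives $r_\omega$, and the Riemann--Hurwitz formula gives $g_\omega$.
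\end{proof}

Table~\ref{tab} evaluates \eqref{eq:genus} for the smallest orbits of types $E$ and $F$. To read off the pole orders, we split $\cW\omega$ into $\cW_L$-orbits. In the table, $a$ stands for the action of $S_a$ on $a$ letters and $\binom a2$ for its action on pairs, while a Dynkin type stands for its set of roots. The orbits with $(\omega',\nu)<0$ have the same cycle types under $c$ as those with $(\omega',\nu)>0$. For $F_4$, three critical values belong to long roots and two to short roots.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|l|c|c|c|c|}
\hline
$\RR$ & $|\cW\omega|$ & $(\omega',\nu)>0$ & $(\omega',\nu)=0$ & pole orders & $r_\omega$ & $g_\omega$\\
\hline\hline
$E_6$ & $27$ & $3,\ 2{\times}3$ & $3{\times}3$ & $6^2\,3^5$ & $7\cdot6$ & $5$\\
\hline
$E_7$ & $56$ & $4,\ 2{\times}3,\ 3{\times}4$ & $2{\times}\binom42$ & $12^2\,6^2\,4^4\,2^2$ & $8\cdot12$ & $16$\\
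\hline
$E_8$ & $240$ & $5,\ 2{\times}3,\ 3{\times}5,\ 2{\times}\binom52,$ & $A_1{+}A_2{+}A_4$ & $30^2\,15^6\,10^4\,6^2\,5^6\,3^2\,2$ & $9\cdot57$ & $126$\\
 & & $3{\times}\binom52,\ 2{\times}3{\times}5$ & & & & \\
\hline
$F_4$ & $24$ (short) & $3,\ 2{\times}3$ & $A_2$ & $6^2\,3^4$ & $3\cdot6+2\cdot9$ & $4$\\
\hline
$F_4$ & $24$ (long) & $2,\ 3,\ 2{\times}3$ & $A_1$ & $6^2\,3^2\,2^3$ & $3\cdot9+2\cdot6$ & $5$\\
\hline
\end{tabular}
\medskip
\caption{The smallest orbits in types $E$ and $F$. Exponents denote multiplicities.}
\label{tab}
\end{table}

\begin{rmk}\label{rmk:genus}
The rows for $E_6$ and for the short roots of $F_4$ agree with \cite{BvG}. For $E_7$ the pole orders agree, but \cite{BvG} lists genus $33$. For $E_8$ it lists genus $128$, and two simple poles in place of our double pole. Those data would require $130$ and $518$ critical points respectively. However, there are $l+1$ critical values, and a reflection acts on the two orbits by $12$ and $57$ transpositions, which gives $96$ and $513$.
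\end{rmk}

\subsection{Mirrors of least genus}
Types $A$, $B$, $C$, $D$ and $G_2$ have linear models of genus zero \cite{DZ,DSZZ,BvG}. The remaining types do not.

\begin{cor}\label{cor:min}
The least genus of a linear LG model of $\MDZ$ is $5$ for $E_6$, $16$ for $E_7$, $126$ for $E_8$ and $4$ for $F_4$.
\end{cor}

\begin{proof}
These values are attained, by Theorem~\ref{thm:mirror} and Table~\ref{tab}. By Theorem~\ref{thm:class}, the curve of any linear model covers some $C^\omega_w$. The stabiliser $\cW_\omega$ is a proper parabolic subgroup, so it is conjugate to a subgroup of some $\cW_{\omega_i}$. The curve therefore covers $C^{\omega_i}_w$, and it remains to bound $g_{\omega_i}$ for the fundamental weights not in the table. (The two orbits of size $27$ for $E_6$ differ by a sign, and give the same curve.)

Put $N=|\cW\omega_i|$. Let $f$ be the largest proportion of roots of a given length that are orthogonal to $\omega_i$. Double counting gives $m_\alpha\ge N(1-f)/2$. The element $c$ fixes only multiples of $\nu$, hence at most two points of $\cW\omega_i$, and so $\ell_{\omega_i}\le N/2+1$. By \eqref{eq:genus},
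\[
2g_{\omega_i}-2\ \ge\ \frac N2\big((l+1)(1-f)-3\big)-1.
\]
For the remaining fundamental weights of $E_6$, $E_7$, $E_8$, $F_4$ we have, respectively,
\[
N\ge72,\ 126,\ 2160,\ 96,\qquad f\le\tfrac{30}{72},\ \tfrac{60}{126},\ \tfrac{84}{240},\ \tfrac{6}{24}.
\]
Hence $2g_{\omega_i}-2$ is at least $38$, $74$, $3077$, $35$. These exceed the values $8$, $30$, $250$, $6$ of the minimal weights.
\end{proof}

\end{document}
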